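\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\solve}{\mathtt{Solve}}
\newcommand{\sq}{\mathtt{Square}}

\title{A Simple $n^{2+o(1)}$ Time Algorithm for\\ Negative Weight Shortest Paths via Repeated Squaring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khanna and Song, and independently Li, Li, and Zhang, showed that single-source shortest paths in a directed graph with real edge weights can be found in $n^{2+o(1)}$ randomized time. We give a short, self-contained proof of this theorem.

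Our algorithm is repeated squaring, restricted to walks all of whose prefixes have negative weight. One squaring consists of a recursive reweighting followed by pruned forward runs of Dijkstra's algorithm. The Steiner vertices used in a squaring are discarded right after it. This removes the main difficulty of the earlier proofs, which is to control auxiliary structure that accumulates over the iterations.
\end{abstract}

\section{Introduction}

In the \emph{single-source shortest paths} (SSSP) problem we are given a directed graph with $n$ vertices, $m$ edges and real edge weights, together with a source $s$. We must find the distance from $s$ to every vertex, or else report that the graph has a negative cycle.

The problem can be solved in near-linear time if the weights are non-negative~\cite{Dij59} or are polynomially bounded integers~\cite{BNW22}. For real weights, nothing better than the $O(mn)$ bound of Bellman and Ford~\cite{Bel58,For56} was known until Fineman~\cite{Fin24} obtained $\tilde O(mn^{8/9})$. His method was refined in~\cite{HJQ25,HJQ26,QT25}.

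Li, Li, Rao, and Zhang~\cite{LLRZ25} reached $\tilde O(n^{2.5})$ by repeatedly adding shortcut edges and Steiner vertices, so that shortest paths need fewer and fewer negative edges. Khanna and Song~\cite{KS26}, and independently Li, Li, and Zhang~\cite{LLZ26}, improved this approach to $n^{2+o(1)}$. Hair, Li, Li, and Zhang~\cite{HLLZ26} later brought it down to $m^{1+o(1)}$. In these three algorithms, the Steiner vertices of one iteration take part in all later ones, and much of each proof deals with the consequences. Khanna and Song use heavy and light vertices, deferred edges, and a system of interdependent invariants. Li, Li, and Zhang use shifted copies of vertices, a stronger form of betweenness reduction, and multi-hop searches in both directions. Hair et al.\ use a sharper analysis of betweenness reduction and a lemma that unfolds shortcuts through all earlier iterations.

\paragraph{Our result.}
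We reprove the theorem of~\cite{KS26,LLZ26} without any of these devices.

\begin{theorem}\label{thm:main}
SSSP with real edge weights has a randomized algorithm whose answer is always correct and whose running time is
$n^2\cdot 2^{O(\sqrt{\log n\log\log n})}=n^{2+o(1)}$
with high probability.
\end{theorem}

The new ingredient is the measure of progress. Call a walk \emph{low} if all its prefixes have negative weight. After $t$ iterations we know the weight of every low shortest walk with at most $2^t$ edges \emph{of the input graph}. This information fits in an $n\times n$ table, and the next iteration needs nothing else from the earlier ones except their reweighting. Hence no Steiner vertex is ever built on top of another. Low walks are also found by forward search alone, so we need no backward searches and no thresholds to balance the two directions. We do not recover the sparse bound of~\cite{HLLZ26}.

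Our two tools are adapted from earlier work, and we prove both in full. The first rests on Fineman's betweenness reduction~\cite{Fin24}, in the recursive layered form of~\cite{LLRZ25}. The second is the out-Steiner gadget of~\cite{KS26}. We apply it to two-edge paths of the kind called locally negative in~\cite{LLZ26}. The shape of the recursion also follows~\cite{KS26,LLZ26}. Pruning a search when a partial sum changes sign is an old idea, which appears for instance in the gain criterion of Lin and Kernighan~\cite{LK73}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the terminology and Section~\ref{sec:tools} proves the two tools. Section~\ref{sec:main} gives the algorithm and its analysis.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Graphs are directed and may have loops. Each ordered pair of vertices carries at most one edge: if an inserted edge is parallel to an existing one, the lighter is kept. Weights are added, subtracted and compared at unit cost. We write $\log$ for $\log_2$, and $\tilde O$ hides polylogarithmic factors in the number of vertices.

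Let $w(P)$ be the weight of a walk $P$, and let $d_G(u,v)$ be the infimum of $w(P)$ over all walks from $u$ to $v$ in $G$. A walk attaining this infimum is \emph{shortest}. Subwalks of shortest walks are shortest, even if $G$ has negative cycles.

\paragraph{Hop distance.}
A \emph{hop} of a walk is a traversal of a negative edge. Let $d^2(u,v)$ be the least weight of a walk from $u$ to $v$ with at most two hops, or $\infty$ if there is none. A vertex is \emph{negative} if a negative edge leaves it.

\paragraph{Vertex potential.}
For a real function $\varphi$ on the vertices, $G_\varphi$ is $G$ with the weights $w_\varphi(u,v)=w(u,v)+\varphi(u)-\varphi(v)$. All walks from $u$ to $v$ change in weight by $\varphi(u)-\varphi(v)$, so $G$ and $G_\varphi$ have the same shortest walks and the same negative cycles. The potential $\varphi$ is \emph{valid} if non-negative edges stay non-negative, and \emph{feasible} if $G_\varphi$ has no negative edge.

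To \emph{solve} a graph is to return a feasible potential or to report correctly that there is a negative cycle. Given a feasible potential, one run of Dijkstra's algorithm in $G_\varphi$ gives all distances from $s$ in $O(n^2)$ time~\cite{Joh77}. So it is enough to solve the input graph.

\paragraph{Low walks and shortcuts.}
A walk with at least one edge is \emph{low} if each of its non-empty prefixes, including the whole walk, has negative weight.

A \emph{shortcut set} for $G$ is a set $S$ of weighted edges on $V(G)$ such that the weight $\sigma(u,x)$ of each $(u,x)\in S$ is negative and equals the weight of some walk from $u$ to $x$ in $G$. It \emph{covers} a walk $P$ if it has an edge with the same ends as $P$ and weight at most $w(P)$. Its \emph{load} is the number of triples $(u,x,v)$ with
\[
(u,x)\in S,\qquad (x,v)\in E(G),\qquad \sigma(u,x)+w(x,v)<0 .
\]

\paragraph{Extensions.}
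A graph $H$ with $V(H)\supseteq V(G)$ is an \emph{extension} of $G$ if:
\begin{enumerate}[label=(E\arabic*),itemsep=0pt]
\item\label{E1} for each edge of $G$, there is an edge of $H$ with the same ends and no larger weight;
\item\label{E2} for each walk of $H$ with both ends in $V(G)$, there is a walk of $G$ with the same ends and the same weight;
\item\label{E3} each cycle of $H$ meets $V(G)$.
\end{enumerate}
In this case $H$ has a negative cycle only if $G$ has one, and $H_\varphi$ is an extension of $G_\varphi$ for every $\varphi$.

\section{Two Algorithmic Tools}\label{sec:tools}

The first tool reweights a graph and then finds all its low two-hop walks. Note that hops are counted before the reweighting, while lowness is measured after it.

\begin{lemma}[Search]\label{lem:search}
Let $H$ have $N$ vertices, $k$ of them negative, and let $\gamma\ge 2$. By solving one graph with $3N$ vertices and at most $k/\gamma$ negative vertices, and spending $\tilde O(\gamma N^2)$ further expected time, we can either conclude that $H$ has a negative cycle, or find a valid potential $\varphi$ and a shortcut set $S$ for $H_\varphi$ such that:
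\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item\label{S:tail} every edge of $S$ leaves a negative vertex of $H$;
\item\label{S:cover} $S$ covers every walk that has at most two hops in $H$ and is low in $H_\varphi$;
\item\label{S:load} the expected load of $S$ is at most $3\gamma N^2$, where the load counts as $0$ if a cycle is reported.
\end{enumerate}
\end{lemma}

The second tool concerns a shortcut followed by an edge that brings the total weight back to zero or above. We would like to replace each such pair by a non-negative edge, but there may be $\Theta(n^3)$ pairs. Steiner vertices let us pay only for the pairs whose total is negative.

\begin{lemma}[Steiner gadget]\label{lem:gadget}
Let $G$ have $n$ vertices and let $S$ be a shortcut set for $G$ with load $\tau$. In $\tilde O(n^2+\tau)$ time we can build an extension $H$ of $G$ with at most $n(2+\log n)$ vertices such that:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
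\item\label{G:edges} $H$ arises from $G$ by inserting the edges of $S$, new vertices, and non-negative edges;
\item\label{G:path} if $(u,x)\in S$, $(x,v)\in E(G)$ and $\sigma(u,x)+w(x,v)=d_G(u,v)\ge0$, then $H$ has a walk of one or two non-negative edges from $u$ to $v$ with weight $d_G(u,v)$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:search}}

\paragraph{A layered graph.}
Let $M\ge0$ bound the absolute values of the weights of $H$. For each vertex $v$ of $H$, take vertices $v_0,v_1,v_2$, one in each of three layers. A \emph{copy} of an edge $(x,v)$ is an edge $(x_i,v_j)$ of weight $w(x,v)+(j-i)M$. A walk of copies from layer $i$ to layer $j$ weighs exactly $(j-i)M$ more than its projection to $H$.

Let $\Lambda$ consist of all copies $(x_i,v_i)$ of non-negative edges and all copies $(x_i,v_{i+1})$ of negative edges. Then $\Lambda$ has no negative edge. Its walks from $u_0$ correspond exactly to the walks of $H$ from $u$ with at most two hops, and the layer counts the hops made so far.

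\paragraph{Reweighting.}
Choose a uniformly random set $X$ of $b=\lfloor k/(3\gamma)\rfloor$ vertices, from all of $V(H)$. Form $\Lambda_X$ from $\Lambda$ by adding the copies $(x_0,v_0)$, $(x_1,v_0)$, $(x_2,v_0)$ of every edge $(x,v)$ with $x\in X$. This graph has at most $3b\le k/\gamma$ negative vertices, and we solve it.

A negative cycle of $\Lambda_X$ projects to a negative closed walk, in which case $H$ has a negative cycle. Otherwise we get a feasible potential $\psi$, and we set $\varphi(v)=\psi(v_0)$. This potential is valid, because layer $0$ contains every non-negative edge of $H$. Moreover, for every vertex $u$ and every edge $(x,v)$ with $x\in X$,
\begin{equation}\label{eq:sample}
d^2(u,x)+w(x,v)\ \ge\ \varphi(v)-\varphi(u),
\end{equation}
where $d^2$ refers to $H$. Indeed, the left side, if finite, is the weight of a walk from $u_0$ to $v_0$ in $\Lambda_X$.

\paragraph{Counting violations.}
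A \emph{violation} is a triple $(u,x,v)$ such that $u$ is a negative vertex of $H$, $(x,v)$ is an edge, and \eqref{eq:sample} fails. Let $Z$ be the number of violations, with $Z=0$ if a cycle was reported.

Fix $u$ and $v$. Order all vertices $x$ by the left side of~\eqref{eq:sample}, read as $\infty$ if $(x,v)$ is not an edge, and break ties by index. This order does not depend on $X$. Whatever $\varphi$ is returned, a vertex $x$ that gives a violation precedes every member of $X$. The members of $X$ split the other $N-b$ vertices into $b+1$ intervals, which by symmetry have equal expected length. So the expected number of such $x$ is at most $N/(b+1)$. There are $kN$ pairs $(u,v)$, and $b+1>k/(3\gamma)$. Hence
\begin{equation}\label{eq:Z}
\mathbb E[Z]\le \frac{kN^2}{b+1}\le 3\gamma N^2 .
\end{equation}

\paragraph{The search.}
For each negative vertex $u$ of $H$, run Dijkstra's algorithm in $\Lambda$ from $u_0$, with one change. When a vertex $x_i$ is settled, put
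\[
\delta(x_i)=\mathrm{label}(x_i)-iM+\varphi(u)-\varphi(x).
\]
This is the $w_\varphi$-weight of the projection of the walk by which $x_i$ was reached. Among the edges of $\Lambda$ leaving $x_i$, relax only the copies of those edges $(x,v)$ that pass the test
\begin{equation}\label{eq:test}
\delta(x_i)+w_\varphi(x,v)<0 .
\end{equation}
For every settled $x_i\ne u_0$, insert $(u,x)$ into $S$ with weight $\delta(x_i)$. This weight is negative, since the last edge of the walk passed the test. Thus $S$ is a shortcut set for $H_\varphi$ and satisfies~\ref{S:tail}.

For \ref{S:cover}, let $P$ be a walk from a vertex $u$ that has at most two hops in $H$ and is low in $H_\varphi$. Its first edge is negative in $H_\varphi$, and hence in $H$. So we searched from $u_0$, and the walk of $\Lambda$ corresponding to $P$ does not end at $u_0$. We show by induction that each vertex $x_i$ of this walk is settled, with $\delta(x_i)$ at most the $w_\varphi$-weight of the corresponding prefix of $P$. This holds for $u_0$. If it holds for $x_i$, then the next edge $(x,v)$ of $P$ passes~\eqref{eq:test}, because $P$ is low. Its copy $(x_i,v_j)$ is therefore relaxed. As $\Lambda$ is non-negative, $v_j$ is settled with label at most $\mathrm{label}(x_i)+w(x,v)+(j-i)M$, which says that $\delta(v_j)\le\delta(x_i)+w_\varphi(x,v)$. At the last vertex we conclude that $S$ covers $P$.

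\paragraph{Load and runtime.}
We have $\delta(x_i)\ge d^2(u,x)+\varphi(u)-\varphi(x)$. So whenever an edge $(x,v)$ passes~\eqref{eq:test}, the triple $(u,x,v)$ is a violation. In particular the load of $S$ is at most $Z$, and \eqref{eq:Z} gives~\ref{S:load}.

Before the searches, sort the outgoing edges of each vertex by $w_\varphi$. The edges that pass~\eqref{eq:test} form a prefix of the sorted list, so each scan can stop at its first failure. There are at most $3kN$ scans, and each violation is met at most three times. The total time is $\tilde O(N^2+Z)$, which is $\tilde O(\gamma N^2)$ in expectation.\qed

\subsection{Proof of Lemma~\ref{lem:gadget}}

Start with $G$, insert the edges of $S$, and treat each $x\in V(G)$ as follows. Let $y_1,\dots,y_q$ be the out-neighbors of $x$ in $G$, ordered so that the weights $a_i=w(x,y_i)$ in $G$ are non-decreasing. For each $j\in\{1,2,4,\dots\}$ with $j\le q$, create a Steiner vertex $x^{(j)}$, with an edge $(x^{(j)},y_i)$ of weight $a_i-a_j\ge 0$ for every $i\ge j$.

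For each shortcut $(u,x)\in S$, let $c$ be the number of indices $i$ with $\sigma(u,x)+a_i<0$, and let $j$ be the least element of $\{1,2,4,\dots\}$ that exceeds $c$. Insert
\begin{itemize}[itemsep=0pt]
\item a direct edge $(u,y_i)$ of weight $\sigma(u,x)+a_i$, for each $i\le q$ with $c<i<j$;
\item an edge $(u,x^{(j)})$ of weight $\sigma(u,x)+a_j$, if $j\le q$.
\end{itemize}
These weights are non-negative because the indices exceed $c$. This gives~\ref{G:edges} and \ref{E1}.

Every edge at a Steiner vertex has its other end in $V(G)$. Each direct edge $(u,y_i)$, and each passage $u\to x^{(j)}\to y_i$, has weight $\sigma(u,x)+a_i$, which is the weight of a walk from $u$ to $y_i$ in $G$. This gives \ref{E2} and~\ref{E3}.

In~\ref{G:path} we have $v=y_i$ for some $i>c$. If $i\ge j$, take the walk $u\to x^{(j)}\to v$. If $i<j$, take the direct edge. Its weight is $d_G(u,v)$, so by \ref{E2} no lighter edge has displaced it.

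Each $x$ has at most $1+\log n$ Steiner vertices, and building all of them takes $\tilde O(n^2)$ time. A shortcut takes $O(1+c)$ time, since $j\le 2c+1$. The numbers $c$ sum to $\tau$.\qed

\section{The Main Algorithm}\label{sec:main}

\begin{algorithm}[ht]
\caption{$\solve(G)$}\label{alg:solve}
\KwIn{A graph $G$ on a set $V$ of $n$ vertices.}
\KwOut{A feasible potential for $G$, or the report that $G$ has a negative cycle.}
If $G$ has no negative edge, return the zero potential.\\
Let $G_0=H_0=G$ and $L=\lfloor\log n\rfloor+1$.\\
\For{$t=1,\dots,L$}{
  $(\varphi_t,G_t,S_t,H_t)\gets\sq(G_{t-1},H_{t-1})$.
}
For $v\in V$, let $\pi(v)$ be the least weight of an edge of $S_L$ entering $v$, or $0$ if there is none.\\
If $\pi$ is feasible for $G_L$, return $\varphi_1+\dots+\varphi_L+\pi$ on $V$. Otherwise report a negative cycle.
\end{algorithm}

Algorithm~\ref{alg:solve} maintains three objects. The graph $G_t$ is the input graph, reweighted but with no edges added. The set $S_t$ records the low shortest walks of $G_t$ with at most $2^t$ edges. The graph $H_t$ is built from these two and serves only for the next search.

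\paragraph{Why low walks suffice.}
Ordinary repeated squaring joins two known halves of a walk. The second half of a low walk need not be low, and reweighting changes which walks are low, so it may seem that $S_t$ records too little. However, any walk can be cut greedily each time its running weight since the last cut is non-negative. Each resulting piece is a non-negative edge, or a low walk followed by one edge, and what remains at the end is low or empty. The Steiner gadget crosses the pieces without a hop, and one shortcut crosses the remainder. So $H_t$ simulates \emph{every} shortest walk of at most $2^t$ edges with at most one hop, and a two-hop search in $H_t$ doubles the length.

\subsection{The Procedure \texorpdfstring{$\sq$}{Square}}

The procedure uses a parameter $\gamma\ge2$, which is the same in all recursive calls and is chosen in Section~\ref{sec:time}.

\begin{mdframed}
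\begin{enumerate}[leftmargin=*]
\item\label{step:search} \textbf{Search.} Apply Lemma~\ref{lem:search} to $H_{t-1}$, calling $\solve$ recursively for the graph that must be solved. If a negative cycle is reported, then $\solve(G)$ stops and reports one too. Otherwise let $\varphi_t$ and $S$ be the output.

\item\label{step:restrict} \textbf{Restrict.} Let $G_t=(G_{t-1})_{\varphi_t}$, and let $S_t$ consist of the edges of $S$ with both ends in $V$.

\emph{Explanation.} The graph $H_{t-1}$ and its Steiner vertices are not used again.

\item\label{step:rebuild} \textbf{Rebuild.} Apply Lemma~\ref{lem:gadget} to $G_t$ and $S_t$, and let $H_t$ be the output.
\end{enumerate}
\end{mdframed}

\subsection{Correctness and Runtime Analysis}

We prove that $\solve$ is correct by induction on the number $k$ of negative vertices of $G$. The case $k=0$ is clear. So let $k\ge1$, and assume that $\solve$ terminates with a correct answer on all graphs with fewer than $k$ negative vertices. Statements about iteration $t$ apply if that iteration is completed.

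\subsubsection{Invariants}

\begin{claim}\label{clm:basic}
Each $H_t$ is an extension of $G_t$ with at most $n(2+\log n)$ vertices, of which at most $k$ are negative. For $t\ge1$, the set $S_t$ is a shortcut set for $G_t$, and its load is at most that of the set $S$ in Step~\ref{step:search}.
\end{claim}

\begin{proof}
This is clear for $t=0$. Suppose it holds for $t-1$. Then the recursive call has at most $k/\gamma<k$ negative vertices, so it is answered correctly and Lemma~\ref{lem:search} applies. The graph $H'=(H_{t-1})_{\varphi_t}$ is an extension of $G_t$. Hence $S_t$ is a shortcut set for $G_t$ by~\ref{E2}, and the bound on its load follows from~\ref{E1}. Lemma~\ref{lem:gadget} now shows that $H_t$ is an extension of the stated size.

A negative edge of $H_t$ belongs to $S_t$ or to $G_t$. In the first case its tail is negative in $H_{t-1}$ by Lemma~\ref{lem:search}\ref{S:tail}. In the second case its tail is negative in $H'$ by~\ref{E1}, and so in $H_{t-1}$, because $\varphi_t$ is valid. Thus no new negative vertex appears.
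\end{proof}

A \emph{lift} of a walk $P$ of $G_t$ is a walk of $H_t$ obtained as follows. Cut $P$ into non-empty pieces. Replace each piece by a non-empty walk of $H_t$ that has the same ends and the same weight, and that either is a single edge or has no hops.

\begin{lemma}[Squaring]\label{lem:square}
The following statements hold, $(A_t)$ for $t\ge0$ and $(B_t)$ for $t\ge1$.
\begin{itemize}[leftmargin=3em,itemsep=0pt]
\item[$(A_t)$] Every shortest walk of $G_t$ with at most $2^t$ edges has a lift with at most one hop.
\item[$(B_t)$] Every low shortest walk of $G_t$ with at most $2^t$ edges is covered by $S_t$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $H_0=G_0$, a walk with at most one edge is its own lift. This proves $(A_0)$.

\medskip\noindent\textbf{$(A_{t-1})$ implies $(B_t)$.}
Let $P$ be a low shortest walk of $G_t$ with at most $2^t$ edges. It is also shortest in $G_{t-1}$. Split it into two parts with at most $2^{t-1}$ edges each, and join the lifts given by $(A_{t-1})$. We get a lift $Q$ of $P$ with at most two hops in $H_{t-1}$.

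We check that $Q$ is low after reweighting by $\varphi_t$. Each piece of $P$ still has the same weight as its replacement, since they have the same ends. So a prefix of $Q$ that stops at the end of a replacement has the weight of a non-empty prefix of $P$ in $G_t$, which is negative. Any other non-empty prefix stops inside a replacement with no hops. The edges of that replacement are still non-negative, because $\varphi_t$ is valid. So this prefix weighs no more than the one that finishes the replacement, and it is negative too.

By Lemma~\ref{lem:search}\ref{S:cover}, the set $S$ covers $Q$. The covering edge has both ends in $V$, so it lies in $S_t$ and covers $P$.

\medskip\noindent\textbf{$(B_t)$ implies $(A_t)$.}
Let $P$ be a shortest walk of $G_t$ with at most $2^t$ edges. All its subwalks are shortest. By $(B_t)$, each low subwalk is therefore covered by an edge of $S_t$ of exactly its weight. These shortcuts, and the edges of $P$, appear in $H_t$ with unchanged weights, since \ref{E2} rules out lighter parallel edges.

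We use induction on the number of edges of $P$. If $P$ is empty there is nothing to do. If $P$ is low, its shortcut is a lift with one hop. Otherwise let $P'$ be the first non-empty prefix of $P$ with $w(P')\ge0$. If $P'$ is a single edge, keep it. If not, then $P'$ is a low walk from some $u$ to some $x$, followed by an edge $(x,v)$. Thus $(u,x)\in S_t$ and
\[
\sigma(u,x)+w(x,v)=w(P')=d_{G_t}(u,v)\ge 0,
\]
and we replace $P'$ by the walk from Lemma~\ref{lem:gadget}\ref{G:path}. In both cases $P'$ costs no hop. The rest of $P$ has a lift with at most one hop by induction.
\end{proof}

\subsubsection{Putting it Together}

\begin{lemma}\label{lem:correct}
For every outcome of the random choices, $\solve(G)$ terminates and solves $G$.
\end{lemma}

\begin{proof}
By Claim~\ref{clm:basic}, all recursive calls have fewer than $k$ negative vertices, so they terminate with correct answers. If Step~\ref{step:search} reports a negative cycle in $H_{t-1}$, then $G_{t-1}$ has one, and so does $G$. A returned potential is feasible, because the algorithm has checked it. It remains to show that $\pi$ is feasible for $G_L$ whenever $G_L$ has no negative cycle.

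In that case let $\pi^*(v)=\min_{u\in V} d_{G_L}(u,v)\le0$. This potential is feasible, since $\pi^*(v)\le\pi^*(x)+w(x,v)$ for every edge $(x,v)$ of $G_L$. We show that $\pi=\pi^*$. Shortcut weights are weights of walks, so $\pi^*\le\pi\le0$.

Suppose that $\pi^*(v)<0$. Among the walks that end at $v$ and have weight $\pi^*(v)$, let $P$ have the fewest edges. Then $P$ is shortest. It is low, since a non-empty prefix of non-negative weight could be deleted. For the same reason it contains no cycle, so it has fewer than $n\le2^L$ edges. By $(B_L)$, the set $S_L$ covers $P$, and hence $\pi(v)\le\pi^*(v)$.
\end{proof}

\subsubsection{Overall Runtime}\label{sec:time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a call to $\solve$ on $n$ vertices, $k$ of them negative. By Claim~\ref{clm:basic}, each search runs on $N\le n(2+\log n)$ vertices, and each $S_t$ has expected load at most $3\gamma N^2$. By Lemmas~\ref{lem:search} and~\ref{lem:gadget}, the call takes $\tilde O(\gamma n^2)$ expected time apart from recursion. It makes at most $1+\log n$ recursive calls. Each of them has at most $3n(2+\log n)$ vertices and at most $k/\gamma$ negative vertices.

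Let the original input have $n_0$ vertices, where we may assume that $n_0$ exceeds a large constant. Put
\[
\ell=\log n_0,\qquad
\gamma=2^{\lceil\sqrt{\ell\log\ell}\,\rceil},\qquad
D=\Bigl\lfloor\frac{\ell}{\log\gamma}\Bigr\rfloor+1=O\bigl(\sqrt{\ell/\log\ell}\,\bigr).
\]
Since $\gamma^D>n_0$, a call at depth $D$ has no negative vertex and makes no further calls.

A call on at most $n_0^2$ vertices has at most $3\ell$ children, each larger by a factor of at most $9\ell$. Also $(9\ell)^D=2^{O(\sqrt{\ell\log\ell})}\le n_0$. By induction on $i\le D$, there are at most $(3\ell)^i$ calls at depth $i$, each on at most $(9\ell)^in_0\le n_0^2$ vertices. The total expected time is therefore at most
\[
T=n_0^2\cdot\gamma\cdot\ell^{O(D)}=n_0^2\cdot2^{O(\sqrt{\ell\log\ell})}.
\]

Restart the algorithm with fresh randomness whenever it has run for $2T$ steps. By Markov's inequality, each attempt finishes with probability at least $1/2$. So for any constant $C$, one of the first $\lceil C\ell\rceil$ attempts finishes with probability at least $1-n_0^{-C}$. Its answer is correct by Lemma~\ref{lem:correct}. If that answer is a feasible potential, one run of Dijkstra's algorithm gives the distances from $s$.
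\end{proof}

\end{document}
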